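\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Pruitt's Estimates in an Arbitrary Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a function $g$ of the step distribution which gives, in every separable Banach space, the order of the time a random walk needs to leave a ball, up to an arbitrarily small change of radius. Pruitt's estimates hold for $g$ with no change of radius exactly when the space has finite cotype. In every other space there is a walk for which they hold for no function at all. This answers a question of Griffin. We also extend his characterizations of type 2 and cotype 2 to all exponents, and evaluate $g$ in $L^p$.
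\end{abstract}
\maketitle

\section{Introduction}

Throughout, $B$ is a real separable Banach space and $S_n=X_1+\dots+X_n$ is a random walk in $B$ whose steps are independent copies of a variable $X$ with $P(X\ne0)>0$. We study the exit time $T_r=\min\{n:\|S_n\|>r\}$. For $r>0$ and $p\ge1$ put
\begin{gather*}
G(r)=P(\|X\|>r),\qquad M(r)=r^{-1}E(X;\|X\|\le r),\\
h_p(r)=G(r)+r^{-p}E(\|X\|^p;\|X\|\le r)+\|M(r)\|,
\end{gather*}
and write $h=h_2$. In Euclidean space Pruitt \cite{p} proved that
\begin{equation}\label{P1}
P(T_r>n)\le\frac{C}{nh(r)},\qquad P(T_r\le n)\le Cnh(r),
\end{equation}
and
\begin{equation}\label{P2}
\frac{c}{h(r)}\le ET_r\le\frac{C}{h(r)},
\end{equation}
with positive constants that do not depend on $X$, $r$ or $n$.

Griffin \cite{g} showed that the lower bound in \eqref{P2} characterizes type 2, that the upper bound characterizes cotype 2, and that \eqref{P1} splits in the same way. Thus $h$ is the right function only in spaces isomorphic to a Hilbert space. He asked whether \eqref{P1} and \eqref{P2} hold in a general Banach space for some other function. He noted that $1/ET_r$ will serve if $ET_{2r}$ and $ET_r$ are comparable, and raised the further problem of calculating such a function from the law of $X$. We take up both questions.

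A finite set $\mathcal C$ of pairs $(u,t)$, where $u:B\to\mathbb R$ is bounded and Borel and $t>0$, is called an \emph{$r$-cover} if, for all $m\ge1$ and $x_1,\dots,x_m\in B$,
\[
\Big\|\sum_{i=1}^m x_i\Big\|>r\quad\Longrightarrow\quad\sum_{i=1}^m u(x_i)\ge t\ \text{ for some }(u,t)\in\mathcal C.
\]
This notion involves only the norm of $B$. The distribution enters, as it does in $h$, through expectations of functions of a single step. Let $\psi(u)=(Ee^{u(X)}-1)^+$ and define
\begin{equation}\label{g}
\frac1{g(r)}=\sup\Big\{\lambda>0:\sum_{(u,t)\in\mathcal C}e^{\lambda\psi(u)-t}\le\frac12\text{ for some $r$-cover }\mathcal C\Big\}.
\end{equation}
On the line, for instance, the functions $\pm3r^{-1}xI(|x|\le r)$ and $3I(|x|>r)$, each with $t=3$, form an $r$-cover, and this cover gives $g\le Ch$. Our first result needs no assumption on the space or on the walk.

\begin{thm}\label{T1}
There is an absolute constant $C$ such that for all $B$, all $X$, all $r>0$, $0<\delta\le1$ and $n\ge1$
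\begin{equation}\label{main}
\frac1{2g(r)}\le ET_r\le\frac{C}{\delta^4g((1+\delta)r)},
\end{equation}
\begin{equation}\label{maind}
P(T_r>n)\le\frac{C}{\delta^4ng((1+\delta)r)},\qquad P(T_{(1+\delta)r}\le n)\le\frac4\delta\,ng(r).
\end{equation}
\end{thm}

Let $\eps_1,\eps_2,\dots$ be independent random signs. The space $B$ has type $p\in[1,2]$ if $E\|\sum\eps_ix_i\|^p\le C\sum\|x_i\|^p$ for all finite sequences in $B$. It has cotype $q\in[2,\infty)$ if $\sum\|x_i\|^q\le CE\|\sum\eps_ix_i\|^q$, and finite cotype if this holds for some $q$. The next result determines when the change of radius can be avoided.

\begin{thm}\label{T2}
The following are equivalent:
\begin{enumerate}
\item[(i)] $B$ has finite cotype;
\item[(ii)] There is a constant $C$ with $ET_{2r}\le CET_r$ for all $X$ and $r$;
\item[(iii)] \eqref{P1} and \eqref{P2} hold with $g$ in place of $h$, with constants independent of $X$, $r$ and $n$;
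\item[(iv)] There is a constant $C$ with $ET_r\le C/g(r)$ for all $X$ and $r$;
\item[(v)] For each $X$, \eqref{P1} holds for all $r$ and $n$ with some positive function in place of $h$ and some constant, both of which may depend on $X$.
\end{enumerate}
If $B$ has cotype $q$, the constants in \textup{(ii)--(iv)} depend only on $q$ and the cotype constant.
\end{thm}

One ingredient is a sharp comparison between the law and the mean of the exit time. The case $s\ge2r$ is Lemma 2.1 of \cite{g}.

\begin{thm}\label{T3}
For all $B$, all $X$, all $0<r<s$ and all $n\ge1$
\begin{equation}\label{sharp}
P(T_s\le n)\le\Big\lceil\frac r{s-r}\Big\rceil\frac n{ET_r}.
\end{equation}
If $B$ does not have finite cotype, the constant is best possible for every $r$ and $s$.
\end{thm}

Finally, the two main theorems of \cite{g} are the cases $p=q=2$ of the following.

\begin{thm}\label{T4}
In each of the lists below the three statements are equivalent. The constants are to be independent of $X$, $r$ and $n$. For $1\le p\le2$:
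\begin{equation}\label{type}
B\text{ has type }p;\qquad P(T_r\le n)\le Cnh_p(r);\qquad ET_r\ge\frac c{h_p(r)}.
\end{equation}
For $2\le q<\infty$:
\begin{equation}\label{cotype}
B\text{ has cotype }q;\qquad ET_r\le\frac C{h_q(r)};\qquad P(T_r>n)\le\frac C{nh_q(r)}.
\end{equation}
\end{thm}

The idea of measuring a supremum by covers made of half-spaces is due to Talagrand, who showed that it loses only a constant for Gaussian processes; see \cite{t}. Park and Pham \cite{pp} did the same for positive selector and empirical processes. Bednorz, Martynek and Meller \cite{bmm} simplified their proof, and Pham \cite{ph} reduced the constant to $1+\delta$ for positive selector processes. The passage from signed to positive processes is made by the decomposition theorem of Bednorz and Martynek \cite{bm}, which we use as an input. That theorem loses a large constant factor in the radius. The main work in Theorem \ref{T1} is to bring this factor down to $1+\delta$ in the presence of cancellation and drift.

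The formula \eqref{g} is variational, as are the known general formulas for the mean norm of a Gaussian vector. In Section 4 we evaluate it in $L^p$, $1\le p<\infty$, for every distribution and every radius. We do not know the best power of $\delta$ in \eqref{main}; we show only that $\delta^{-4}$ cannot be replaced by $o(\delta^{-1})$.

\section{Preliminaries and General Results}

Since some linear functional of $X$ is not a.s.\ zero, $1\le ET_r<\infty$. We begin with a fact about real random walks.

\begin{lem}\label{occ}
Let $f\in B^*$, $Z_m=f(S_m)$, and let $k\ge1$ be an integer. If $T$ is an integrable stopping time for $(S_m)$ and $Z_m\ge-k$ for all $m<T$, then
\[
ET\le k\,E\#\{0\le m<T:Z_m\ge-1\}.
\]
\end{lem}

\begin{proof}
We may assume that the law $F$ of $Z_1$ is not concentrated at $0$. Let $H_+$ and $H_-$ be the possibly defective laws of the first weak ascending and the first strict descending ladder heights. A measure $H$ acts on functions by $HV(x)=\int V(x+y)H(dy)$. On bounded functions the Wiener--Hopf factorization \cite[XII.3]{f} reads
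\[
I-F=(I-H_-)(I-H_+).
\]
Let $U(y)=\sum_{j\ge0}H_-^{*j}([-y,0])$ for $y\ge0$, and $U(y)=0$ for $y<0$. This renewal function is finite and nondecreasing. On $[0,\infty)$ it is subadditive and satisfies $U-H_-U=1$. Put
\[
\varphi(x)=\big(U(1)-U(1+x)\big)^+,\qquad V_0(x)=\min\{(k-1)\varphi(x),\,U(x+k)\}.
\]
For $-1\le x\le0$ we have $H_-\varphi(x)\le U(1)-H_-U(1+x)=\varphi(x)+1$. Since $\varphi$ is nonincreasing and $\varphi(0)=0$, the bound $H_-\varphi\le\varphi+1$ holds for $x>0$ as well.

Fix $x\ge-k$. If $V_0(x)=U(x+k)$, then $(I-H_-)V_0(x)\ge1$. This is always the case when $x<-1$, because then
\[
U(x+k)\le(k-1)U(1)=(k-1)\varphi(x).
\]
In the remaining case $x\ge-1$ and $V_0(x)=(k-1)\varphi(x)$, so $(I-H_-)V_0(x)\ge1-k$. Hence
\begin{equation}\label{super}
(I-H_-)V_0(x)\ge1-kI(x\ge-1),\qquad x\ge-k.
\end{equation}
Now $V_0$ is bounded and vanishes off $[-k,0)$, and the renewal measure of $H_+$ is uniformly bounded on intervals of length $k$. So $V=\sum_{j\ge0}H_+^jV_0$ is bounded and nonnegative, $V(0)=0$, and $(I-F)V=(I-H_-)V_0$. Optional stopping and \eqref{super} give
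\[
0\le EV(Z_T)\le E\sum_{0\le m<T}\big(kI(Z_m\ge-1)-1\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
Let $k=\lceil r/(s-r)\rceil$. Given $v$ with $\|v\|>s$, choose $f\in B^*$ of norm one with $f(v)=\|v\|$. If $f(S_m)\ge-(s-r)$ then $\|S_m+v\|>r$. Thus Lemma \ref{occ}, applied to $f/(s-r)$ and $T_r$, shows that
\[
\sum_{m\ge0}P(T_r>m,\ \|S_m+v\|>r)\ge ET_r/k.
\]
Integrate this against $P(T_s\le n,\,S_{T_s}\in dv)$. Since the steps after time $m$ are independent of the past, we obtain
\[
P(T_s\le n)\frac{ET_r}k\le\sum_{m\ge0}P(m<T_r\le m+n)=E(T_r\wedge n)\le n.\qedhere
\]
\end{proof}

If $X$ is symmetric then $P(T_r>m,\,f(S_m)\ge0)\ge P(T_r>m)/2$, and the same argument with $s=r$ gives $P(T_r\le n)\le2n/ET_r$. So for symmetric walks $1/ET_r$ satisfies Pruitt's estimates in every space, and a counterexample to (v) in Theorem \ref{T2} has to be asymmetric.

\begin{lem}\label{trunc}
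Suppose that $n\ge1$ and $4n\le ET_r$, and let $Y_i=X_iI(\|X_i\|\le4r)$. Then, for $1\le q<\infty$,
\[
nG(4r)\le\frac13,\qquad n\|EY_1\|\le E\Big\|\sum_{i=1}^nY_i\Big\|\le4r,\qquad E\Big\|\sum_{i=1}^n\eps_iY_i\Big\|^q\le C_qr^q,
\]
where $C_q$ depends only on $q$.
\end{lem}

\begin{proof}
Let $Y^*=\max_{m\le n}\|Y_1+\dots+Y_m\|$. By \eqref{sharp}, $P(T_{2r}>n)\ge3/4$. On this event $\|X_i\|\le4r$ for all $i\le n$, and $Y^*\le2r$. Hence $(1-G(4r))^n\ge3/4$, which gives the first bound, and $P(Y^*>2r)\le1/4$. Stopping when the norm first exceeds $t$, as in the Hoffmann-J{\o}rgensen inequality, we get
\[
P(Y^*>t+6r)\le P(Y^*>t)P(Y^*>2r).
\]
So $P(Y^*>(6j+2)r)\le4^{-j-1}$ for $j\ge0$. Therefore $EY^*\le4r$, and every moment of $Y^*/r$ is bounded. Finally, given the signs, $\sum\eps_iY_i$ is a difference of two sums, each distributed as some $Y_1+\dots+Y_m$ with $m\le n$.
\end{proof}

We call $\sum e^{\lambda\psi(u)-t}$ the \emph{$\lambda$-cost} of a set of pairs $(u,t)$.

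\begin{lem}\label{easy}
If some $r$-cover has $\lambda$-cost at most $1/2$, then $P(T_r\le\lambda)\le1/2$. The function $g$ is nonincreasing, and $1/(2ET_r)\le g(r)\le5$.
\end{lem}

\begin{proof}
For each pair $(u,t)$ the process $\exp(\sum_{i\le m}u(X_i)-m\psi(u))$ is a positive supermartingale. So the probability that $\sum_{i\le m}u(X_i)\ge t$ for some $m\le\lambda$ is at most $e^{\lambda\psi(u)-t}$. Summing over the cover proves the first assertion, and hence $ET_r\ge\lambda/2$. An $r$-cover is an $s$-cover for $s>r$, so $g$ is nonincreasing. The single pair $u\equiv2$, $t=2$ is an $r$-cover with $\frac15$-cost below $1/2$.
\end{proof}

Let $\Omega$ be a finite set. A \emph{multiset} is a function $J:\Omega\to\{0,1,2,\dots\}$. We write $|J|=\sum J(\omega)$ and $\ip fJ=\sum f(\omega)J(\omega)$. For a finite measure $\nu$ on $\Omega$ and multisets $J\le Z$, the symbols $\nu^J$, $J!$ and $\binom ZJ$ denote the corresponding products over $\omega$. A \emph{Poisson multiset} $W$ of intensity $\nu$ has independent Poisson coordinates with means $\nu(\omega)$. It satisfies
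\begin{equation}\label{chern}
P(\ip fW\ge t)\le\exp\big(\nu(e^f-1)-t\big).
\end{equation}

The next lemma adapts the minimal fragment method of \cite{pp}, with a truncation level as in \cite{bmm}, to functions that take both signs.

\begin{lem}\label{frag}
Let $\mathcal H$ be a finite set of real functions on $\Omega$, let $0<\delta\le1$ and $a\in\mathbb R$. Call a multiset $V$ \emph{low} if $\max_{f\in\mathcal H}\ip{f+\delta f^+}V<a$. One can assign to every multiset $V$ a set $\mathcal J(V)$ of nonzero multisets so that:
\begin{enumerate}
\item[(a)] if $V$ is low and $Q$ is a multiset with $\max_{f\in\mathcal H}\ip f{V+Q}\ge a$, then $J\le Q$ for some $J\in\mathcal J(V)$;
\item[(b)] if $W$ is Poisson of intensity $\nu$ and $\theta>0$, then
\[
E\sum_{J\in\mathcal J(W)}\frac{(\theta\nu)^J}{J!}\le\sum_{\ell\ge1}\Big(\frac{6\theta}\delta\Big)^\ell.
\]
\end{enumerate}
\end{lem}

\begin{proof}
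For a multiset $Z$, an integer $\ell\ge0$ and $\tau\ge0$ let
\[
\Phi_f(Z,\ell,\tau)=\ip{f+\delta(f^+\wedge\tau)}Z-(1+\delta)\ell\tau,\qquad\Phi=\max_{f\in\mathcal H}\Phi_f.
\]
Suppose $\ell\ge1$ and $\Phi(Z,\ell,\tau)\ge a$ for some $\tau$. As $\Phi$ is continuous in $\tau$ and tends to $-\infty$, there is a largest such $\tau$, say $\tau_{Z,\ell}$. Fix a function $f_{Z,\ell}$ attaining the maximum there, and let $D_{Z,\ell}=\{f_{Z,\ell}>\tau_{Z,\ell}\}$. Just to the right of $\tau_{Z,\ell}$ the function $\Phi_{f_{Z,\ell}}(Z,\ell,\cdot)$ is affine with slope $\delta Z(D_{Z,\ell})-(1+\delta)\ell$. This slope must be negative, so
\begin{equation}\label{few}
Z(D_{Z,\ell})\le2\ell/\delta.
\end{equation}

Let $V$ and $Q$ be as in (a). Call $(J,\tau)$ feasible if $J\le Q$ and $\Phi(V+J,|J|,\tau)\ge a$. The pair $(Q,0)$ is feasible. Since $V$ is low, no pair with $J=0$ is feasible. Choose a feasible pair with $\tau$ maximal and, subject to this, with $|J|$ minimal. Put $Z=V+J$ and $\ell=|J|$, so that $\tau=\tau_{Z,\ell}$. If $J$ contained a point $\omega$ with $f_{Z,\ell}(\omega)\le\tau$, deleting one copy of it would lower the first term of $\Phi_{f_{Z,\ell}}$ by at most $(1+\delta)\tau$, and raise the second by exactly that amount. This contradicts minimality. Hence $J$ is supported in $D_{V+J,|J|}$.

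Let $\mathcal J(V)$ consist of all $J$ obtained in this way as $Q$ varies, and let it be empty if $V$ is not low. Then (a) holds. For (b) use the identity
\[
P(W=V)\frac{\nu^J}{J!}=P(W=V+J)\binom{V+J}J.
\]
It shows that the expectation in (b) equals $\sum_{\ell\ge1}\theta^\ell\sum_ZP(W=Z)\sum_J\binom ZJ$, where the last sum is over those $J\le Z$ with $|J|=\ell$ and $J\in\mathcal J(Z-J)$. All such $J$ are supported in $D_{Z,\ell}$. By Vandermonde's identity and \eqref{few}, the last sum is at most $\binom{Z(D_{Z,\ell})}\ell\le(2e/\delta)^\ell$.
\end{proof}

We close this section with the results we shall quote. For a metric space $(\mathcal F,d)$ let
\[
\gamma_\alpha(\mathcal F,d)=\inf\sup_{f\in\mathcal F}\sum_{j\ge0}2^{j/\alpha}\operatorname{diam}A_j(f).
\]
The infimum is over nested partitions $\mathcal A_j$ of $\mathcal F$ with $|\mathcal A_0|=1$ and $|\mathcal A_j|\le2^{2^j}$, and $A_j(f)$ is the cell containing $f$.

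\begin{prop}[Bednorz and Martynek {\cite[Theorem 1]{bm}}]\label{BM}
Let $(\omega_i)$ be the points, listed with multiplicity, of a Poisson multiset of intensity $\nu$ on $\Omega$. Let $\mathcal F$ be a finite set of functions on $\Omega$ containing $0$. There are finite sets $\mathcal F'\ni0$ and $\mathcal F''$ with $\mathcal F\subset\mathcal F'+\mathcal F''$ such that each of
\[
\gamma_2(\mathcal F',L^2(\nu)),\qquad\gamma_1(\mathcal F',L^\infty(\nu)),\qquad E\max_{f\in\mathcal F''}\sum_i|f(\omega_i)|
\]
is at most an absolute constant times $E\max_{f\in\mathcal F}\sum_i\eps_if(\omega_i)$.
\end{prop}

The sets can be taken finite because only one decomposition of each $f$ is needed. Atoms cause no difficulty: one may apply the theorem on $\Omega\times[0,1]$ and average over the second coordinate, which increases none of the three quantities.

\begin{prop}[Maurey and Pisier \cite{mp}; see also {\cite[Chapter 9]{lt}}]\label{MP}
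\textup{(a)} If $B$ does not have finite cotype, then for every $d\ge1$ and $\kappa>1$ there are $e_1,\dots,e_d\in B$ with
\[
\max_j|a_j|\le\Big\|\sum_ja_je_j\Big\|\le\kappa\max_j|a_j|\qquad\text{for all }a\in\mathbb R^d.
\]
\textup{(b)} If $B$ has finite cotype and $\zeta_j$ are IID symmetric real variables with all moments finite, then $E\|\sum\zeta_jx_j\|\le CE\|\sum\eps_jx_j\|$ for all finite sequences in $B$. Here $C$ depends only on $B$ and the law of $\zeta_1$.
\end{prop}

\section{Main Results}

\begin{proof}[Proof of Theorem \ref{T1}]
The lower bound in \eqref{main} is in Lemma \ref{easy}. The bounds \eqref{maind} follow from \eqref{main} by Markov's inequality and \eqref{sharp}. It remains to prove the upper bound in \eqref{main}.

By scaling take $r=1$. Since $g\le5$ we may assume $ET_1\ge4$. Let $N=\lfloor ET_1/4\rfloor\ge ET_1/8$. Below, $L,L_1,L_2,L_3$ are absolute constants. Since $g$ is nonincreasing, it is enough to show that, whenever $R=1/\delta$ is an integer and $R\ge20$,
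\begin{equation}\label{goal}
g(1+L_3\delta)\le\frac{1500}{\delta^4N}.
\end{equation}
Put $\rho=\delta^2N$, $\theta=\delta^2/500$ and $\lambda=\theta\rho/3=\delta^4N/1500$.

\medskip\noindent\emph{Step 1: reduction to finitely many values.}
Choose a compact subset of the ball of radius $4$ which carries all but $1/(4N)$ of the probability of that ball. Cut it into finitely many Borel cells of diameter at most $\delta/N$, and let $A$ be the union of the cells of positive probability. Let $\pi$ map each of these cells to one of its points, and map $B\setminus A$ to $0$. With $Y_1$ as in Lemma \ref{trunc}, we have $E\|\pi(X_1)-Y_1\|\le2/N$. That lemma therefore gives
\begin{equation}\label{disc}
P(X\notin A)\le\frac1N,\qquad N\|E\pi(X)\|\le6,\qquad E\Big\|\sum_{i\le N}\eps_i\pi(X_i)\Big\|\le C_1+2.
\end{equation}
Let $\mu$ be the law of $\pi(X)$ and $\Omega$ its finite support. Choose a finite set $\mathcal F\ni0$ in the unit ball of $B^*$ containing a norming functional for every sum of at most $N$ points of $\Omega$, repetitions allowed. We regard the members of $\mathcal F$ as functions on $\Omega$.

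\medskip\noindent\emph{Step 2: splitting the functionals.}
If $N'$ is Poisson with mean $N$ then $E\lceil N'/N\rceil\le2$. So the last expectation in \eqref{disc} at most doubles when $N$ is replaced by an independent $N'$. Apply Proposition \ref{BM} with $\nu=N\mu$. We claim that every $f\in\mathcal F$ can be written as a finite sum
\begin{equation}\label{chain}
f=f''+\sum_{j\ge1}2^{-j}b_jz_j,\qquad b_j\ge0,\quad\sum_jb_j\le L,\quad z_j\in\mathcal Z_j.
\end{equation}
Here $E\max_f\ip{|f''|}W\le L$ for $W$ Poisson of intensity $N\mu$. The finitely many sets $\mathcal Z_j$ do not depend on $f$, and
\[
|\mathcal Z_j|\le2^{2^j},\qquad|z|\le1\ \text{ and }\ N\mu(z^2)\le2^j\quad\text{for }z\in\mathcal Z_j.
\]

This is the usual chaining construction. Take sequences of partitions of $\mathcal F'$ which are nearly optimal for $\gamma_2$ and for $\gamma_1$. For $j\ge1$ let $\mathcal A_j$ be the common refinement of their $(j-1)$st members, so that $|\mathcal A_j|\le2^{2^j}$. Pick a point in every cell, let $p_j(f')$ be the point picked in $A_j(f')$, and put $p_0=0$. The cells are eventually singletons, so $f'=\sum_{j\ge1}v_j$ with $v_j=p_j(f')-p_{j-1}(f')$. The function $v_j$ depends only on $A_j(f')$. Now take
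\[
b_j=2^{j/2}\|v_j\|_{L^2(N\mu)}+2^j\|v_j\|_\infty,\qquad z_j=2^jv_j/b_j,
\]
with $z_j=0$ if $v_j=0$. Then $\sum b_j$ is at most a constant times $\gamma_2+\gamma_1$, which proves the claim.

For $z\in\mathcal Z_j$ put
\[
z^\flat=zI(|z|\le\delta),\qquad z^\sharp=z-z^\flat,\qquad u_z=\big(z^\flat-\mu(z^\flat)\big)/\delta.
\]
Then $|u_z|\le2$, $\mu(u_z)=0$, $\rho\mu(u_z^2)\le2^j$ and $\delta N\mu(|z^\sharp|)\le2^j$. Since $e^y\le1+y+2y^2$ on $[-2,2]$ and $e^y\le1+2y$ on $[0,1]$,
\begin{equation}\label{mgf}
\rho\mu(e^{\pm u_z}-1)\le2\cdot2^j,\qquad\delta N\mu(e^{|z^\sharp|}-1)\le2\cdot2^j.
\end{equation}
We shall use these bounds at the level $5\cdot2^j$, together with
\begin{equation}\label{union}
\sum_{j\ge1}2^{2^j}e^{-3\cdot2^j}<0.02.
\end{equation}
By \eqref{chain}, $f=f_1+f_2$, where
\[
f_1=\delta\sum_j2^{-j}b_ju_{z_j},\qquad f_2=f''+\sum_j2^{-j}b_jz_j^\sharp+c_f,
\]
and $c_f$ is a constant. As $\mu(f_2)=\mu(f)$, $N|\mu(f)|\le6$ and $N\mu(|f''|)\le L$, we have $\delta N|c_f|\le6+2L$.

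\medskip\noindent\emph{Step 3: detecting large values of $f_2$.}
We show that there is a set $\mathcal J$ of nonzero multisets such that
\begin{equation}\label{cheap}
\sum_{J\in\mathcal J}\frac{(\theta\rho\mu)^J}{J!}\le\frac14
\end{equation}
and, for every multiset $Q$,
\begin{equation}\label{detect}
\max_{f\in\mathcal F}\ip{f_2}Q\ge1+L_2\delta\quad\Longrightarrow\quad J\le Q\text{ for some }J\in\mathcal J.
\end{equation}
Let $W_1,\dots,W_R$ be independent Poisson multisets of intensity $\rho\mu$. Their sum $W$ has intensity $\delta N\mu$. We consider three events.

First, by \eqref{chern}, \eqref{mgf} and \eqref{union}, with probability at least $0.98$ we have $\ip{|z^\sharp|}W\le5\cdot2^j$ for all $j$ and $z\in\mathcal Z_j$. Also $E\max_f\ip{|f''|+|c_f|}W\le3L+6$. Hence, with $L_1=5L+20(3L+6)$,
\begin{equation}\label{mass}
\max_f\ip{|f_2|}W\le L_1
\end{equation}
with probability at least $0.9$.

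Second, call the index $i$ \emph{regular} if
\[
\max_f\ip{f_2}{W_i}\le1+(2+5L)\delta.
\]
The multiset $W_i$ is distributed as that of $\pi(X_1),\dots,\pi(X_K)$, where $K$ is an independent Poisson variable with mean $\rho$. Each of the events $\{K>N\}$ and $\{X_l\notin A\text{ for some }l\le K\}$ has probability at most $\delta^2$. By \eqref{sharp},
\[
P(T_{1+\delta}\le K)\le R\rho/ET_1\le\delta/4.
\]
Outside these three events $\ip f{W_i}\le\|S_K\|+\delta\le1+2\delta$ for all $f\in\mathcal F$. Furthermore, with probability at least $0.98$ we have $\ip{-u_z}{W_i}\le5\cdot2^j$ for all $j$ and $z\in\mathcal Z_j$, and then $\ip{-f_1}{W_i}\le5L\delta$ for all $f$. So each $i$ is regular with probability at least $0.9$. By Markov's inequality, at least $R/2$ indices are regular with probability at least $0.8$.

Third, apply Lemma \ref{frag} with $\mathcal H=\{f_2:f\in\mathcal F\}$, $\nu=\rho\mu$ and $a=1+(3+5L+L_1)\delta$. Let $\mathcal J=\bigcup_i\mathcal J(W_i)$. The left side of \eqref{cheap} has mean at most $12R\theta/\delta=0.024$. Hence \eqref{cheap} holds with probability at least $0.9$.

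Fix an outcome for which all three events occur. By \eqref{mass}, $W_i$ is low for every regular $i$. Suppose that $\ip{f_2}Q\ge a+2L_1\delta$ for some $f$. By \eqref{mass} again, one of the regular indices, which number at least $R/2$, satisfies $\ip{|f_2|}{W_i}\le2L_1\delta$. For this $i$ we have $\ip{f_2}{W_i+Q}\ge a$. Thus $J\le Q$ for some $J\in\mathcal J(W_i)$, which proves \eqref{detect} with $L_2=3+5L+3L_1$.

\medskip\noindent\emph{Step 4: the cover.}
Extend functions on $\Omega$ by zero, and let $\mathcal C$ consist of the following pairs.
\begin{enumerate}
\item[(a)] The pairs $(3/N,\,3)$ and $(3I_{B\setminus A},\,3)$. Both have $\psi\le20/N$, so their total $\lambda$-cost is below $0.11$.
\item[(b)] The pairs $(u_z\circ\pi,\,5\cdot2^j)$, for $z\in\mathcal Z_j$. Since $\lambda\le\rho$, their total $\lambda$-cost is below $0.02$, by \eqref{mgf} and \eqref{union}.
\item[(c)] The pairs $(u_J\circ\pi,\,\ip{u_J}J)$, for $J\in\mathcal J$ with $|J|\le N$, where
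\[
u_J(\omega)=\log\Big(1+\frac{J(\omega)}{\lambda\mu(\omega)}\Big).
\]
Here $\lambda\psi(u_J\circ\pi)=|J|$, so the $\lambda$-cost of the pair is at most
\[
\prod_{\omega:J(\omega)>0}\Big(\frac{e\lambda\mu(\omega)}{J(\omega)}\Big)^{J(\omega)}\le\frac{(\theta\rho\mu)^J}{J!}.
\]
By \eqref{cheap} the total is at most $1/4$.
\end{enumerate}
Thus $\mathcal C$ is finite and has $\lambda$-cost below $1/2$.

Suppose that $\sum_{i\le m}u(x_i)<t$ for every $(u,t)\in\mathcal C$. By (a), $m<N$ and all $x_i$ lie in $A$. Let $Q$ be the multiset of the points $\pi(x_i)$. By (b), $\ip{f_1}Q\le5L\delta$ for all $f$. By (c), no $J\in\mathcal J$ satisfies $J\le Q$, so $\ip{f_2}Q<1+L_2\delta$ for all $f$. Therefore
\[
\Big\|\sum_{i\le m}x_i\Big\|\le\delta+\max_{f\in\mathcal F}\ip fQ\le1+(1+5L+L_2)\delta.
\]
So $\mathcal C$ is a $(1+L_3\delta)$-cover with $L_3=1+5L+L_2$, and \eqref{goal} follows.
\end{proof}

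We next construct the walks which show that the change of radius is needed.

\begin{lem}\label{cex}
Suppose $B$ does not have finite cotype. Let $0<r<s$ with $k=\lceil r/(s-r)\rceil\ge2$, and let $p,\eta\in(0,1)$. There is a bounded $X$ such that
\[
P(\|X\|>s)\ge1-p,\qquad P(T_r\ge k)\ge p-\eta,\qquad ET_r\ge k-\eta.
\]
\end{lem}

\begin{proof}
Since $(k-1)(s-r)<r$, we can choose $\alpha>s-r$ with $(k-1)\alpha<r$. Next choose $\beta\in(s,r+\alpha)$, and then $\kappa>1$ with
\[
\kappa\max\{(k-1)\alpha,\ \beta-\alpha\}\le r.
\]
Take $e_1,\dots,e_d$ as in Proposition \ref{MP}(a). With probability $p$ let $X=-\alpha(e_1+\dots+e_d)$, and call this a down step. Otherwise let $X=\beta e_J$, with $J$ uniform on $\{1,\dots,d\}$. The first assertion is clear.

Let $\sigma\ge k$ be the time of the $k$th down step. Suppose that the first step is a down step, and that no index $J$ is repeated before time $\sigma$. For $1\le m<\sigma$, every coefficient of $S_m$ is then $-j\alpha$ or $\beta-j\alpha$ for some $1\le j\le k-1$. Hence $T_r\ge\sigma$. Given the times of the down steps, the probability of a repetition tends to $0$ as $d\to\infty$. Therefore $\liminf_dP(T_r\ge k)\ge p$, and by Fatou's lemma
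\[
\liminf_{d\to\infty}ET_r\ge(1-p)+p\Big(1+\frac{k-1}p\Big)=k.\qedhere
\]
\end{proof}

Taking $n=1$ and letting $p,\eta\to0$ shows that the constant in \eqref{sharp} is best possible when $k\ge2$. When $k=1$, any $X$ with $\|X\|>s$ gives equality at $n=1$. This completes the proof of Theorem \ref{T3}.

If instead $p=1/4$, then $P(T_s=1)>1/2$, so Lemma \ref{easy} gives
\begin{equation}\label{gbig}
g(r)\ge g(s)\ge1,\qquad\text{while}\qquad ET_r\ge\frac r{s-r}-\eta.
\end{equation}
In particular the factor $\delta^{-4}$ in \eqref{main} cannot be replaced by $o(\delta^{-1})$.

\begin{proof}[Proof of Theorem \ref{T4}]
In each list we prove the implications cyclically. The first two steps for \eqref{type} follow the argument of \cite{g}.

Suppose $B$ has type $p$. The bound on $P(T_r\le n)$ is trivial if $n\|M(r)\|\ge1/2$. Otherwise let $Y_i=X_iI(\|X_i\|\le r)$. Doob's inequality and symmetrization give
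\[
P(T_r\le n)\le nG(r)+(2/r)^pE\Big\|\sum_{i\le n}(Y_i-EY_i)\Big\|^p\le Cnh_p(r).
\]
This bound implies $P(T_r>1/(2Ch_p(r)))\ge1/2$, and so $ET_r\ge1/(4Ch_p(r))$.

For the converses, given nonzero $x_1,\dots,x_N$, we use the walk with steps $X=\eps x_J$, where $J$ is uniform on $\{1,\dots,N\}$ and $\eps$ is an independent sign. For this walk
\begin{equation}\label{test}
Nh_p(r)=\sum_j\min\{1,\|x_j\|^p/r^p\}.
\end{equation}
Suppose that $ET_r\ge c/h_p(r)$ always, where $c\le1$. Take $r^p=4c^{-1}\sum\|x_j\|^p$. Then $\|X\|\le r$ and $ET_r\ge4N$, so $E\|S_N\|\le4r$ by Lemma \ref{trunc}. Let $I_j$ indicate that the index $j$ is drawn in the first $N$ steps. The means $EI_j$ are equal and at least $1/2$. Applying Jensen's inequality first to the signs of the repeated draws and then to the $I_j$, we get
\[
E\|S_N\|\ge E\Big\|\sum\eps_jI_jx_j\Big\|\ge\frac12E\Big\|\sum\eps_jx_j\Big\|.
\]
By Kahane's inequality, $B$ has type $p$.

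Now suppose $B$ has cotype $q$. Since $h_q\le2$, we may assume $n=\lfloor ET_r/4\rfloor\ge1$. With $Y_i$ as in Lemma \ref{trunc}, cotype gives $nE\|Y_1\|^q\le Cr^q$. Also
\begin{gather*}
G(r)\le E\min\{1,\|X\|^q/r^q\}\le G(4r)+r^{-q}E\|Y_1\|^q,\\
\|M(r)\|\le r^{-1}\|EY_1\|+4G(r).
\end{gather*}
So Lemma \ref{trunc} yields $nh_q(r)\le C'$, and $ET_r\le8C'/h_q(r)$. The third statement in \eqref{cotype} follows by Markov's inequality.

Finally, assume that third statement. Then $B$ has finite cotype. For otherwise we could take for the $x_j$ the vectors of Proposition \ref{MP}(a) with $\kappa=2$. Then $h_q(2)\ge2^{-q}$, whereas $P(T_2>n)\to1$ as $d\to\infty$ for every $n$.

For general $x_1,\dots,x_N$, let $N'$ be an independent Poisson variable with mean $N$, so that $P(N'\ge N)\ge1/2$. Then $S_{N'}=\sum\zeta_jx_j$, where the $\zeta_j$ are independent and each is a difference of two independent Poisson variables with mean $1/2$. Since $E\|S_m\|$ is nondecreasing in $m$, Proposition \ref{MP}(b) gives
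\[
E\|S_N\|\le2E\|S_{N'}\|\le C''E\Big\|\sum\eps_jx_j\Big\|,
\]
where we may take $C''\ge1$. Let $r=2C''E\|\sum\eps_jx_j\|\ge\max\|x_j\|$. Doob's inequality gives $P(T_r>N)\ge1/2$, so $Nh_q(r)\le2C$. By \eqref{test}, $\sum\|x_j\|^q\le2Cr^q$. Hence $B$ has cotype $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume $B$ has cotype $q$, and let $\beta\ge1$. Observe the walk at the successive times at which it has moved by more than $r$ from the last observed position. The observed positions form a random walk whose steps are distributed as $S_{T_r}$. These steps have norm greater than $r$, so for the new walk $h_q(\beta r)\ge\beta^{-q}$. By \eqref{cotype}, it leaves the ball of radius $\beta r$ after at most $C\beta^q$ steps on average. Wald's identity now gives
\begin{equation}\label{doub}
ET_{\beta r}\le C\beta^qET_r.
\end{equation}
Thus (i) implies (ii).

Assume (ii). By \eqref{main} with $\delta=1$, $ET_r\le CET_{r/2}\le C'/g(r)$. By \eqref{sharp},
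\[
P(T_r\le n)\le\frac n{ET_{r/2}}\le\frac{Cn}{ET_r}\le2Cng(r).
\]
With Lemma \ref{easy} and Markov's inequality this proves (iii). Clearly (iii) implies (iv) and (v). Letting $s\downarrow r$ in \eqref{gbig} shows that (iv) implies (i).

It remains to show that (v) fails if $B$ does not have finite cotype. Apply Lemma \ref{cex} with $p=1/2$, $r=1-\eta_j$ and $s=1+\eta_j$, where $\eta_j>0$ is small. This gives bounded variables $\xi_j$, $j\ge1$, such that $P(\|\xi_j\|>1+\eta_j)\ge1/2$, while the walk with steps distributed as $\xi_j$ stays in the ball of radius $1-\eta_j$ for $j^2$ steps with probability at least $1/3$. Let $n_j=2^{j^2}$ and choose $r_j>0$ inductively so that
\[
jn_jr_i\|\xi_i\|\le\eta_jr_j\quad\text{a.s., for all }i<j.
\]
Let $X$ be a copy of $r_j\xi_j$, which we call a step of level $j$, with probability $1/n_j$. With the remaining probability let $X=0$.

Consider the first $jn_j$ steps. With probability tending to $1$ as $j\to\infty$, none has level above $j$ and at most $j^2$ have level $j$. The steps of lower level move the walk by at most $\eta_jr_j$ in total. Moreover, a step of level $j$ occurs by time $n_j$ with probability at least $1-e^{-1}$. Hence
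\[
\liminf_{j\to\infty}P(T_{r_j}\le n_j)\ge\frac{1-e^{-1}}2,\qquad\liminf_{j\to\infty}P(T_{r_j}>jn_j)\ge\frac13.
\]
But \eqref{P1}, with any function in place of $h$, would bound the product of these two probabilities by $C^2/j$.
\end{proof}

\section{Examples}

Let $B=L^p(m)$ be separable, where $m$ is $\sigma$-finite and $1\le p<\infty$. We write $\approx_p$ for equality up to factors depending only on $p$. Fix $r>0$, let $Y=r^{-1}XI(\|X\|\le r)$, and for $w\ge0$ in $L^p(m)$ put
\[
\Psi(w)=E\int Y^2(|Y|+w)^{p-2}\,dm,
\]
the integrand being $0$ where $Y=0$. Define
\[
K_p(r)=\inf_{\|w\|\le1}\Psi(w)\quad(p\le2),\qquad K_p(r)=\sup_{\|w\|\le1}\Psi(w)\quad(p\ge2).
\]
For $p=2$ this is the truncated second moment appearing in $h$. For $p\ge2$, H\"older's inequality and its case of equality give
\begin{equation}\label{Kp}
K_p(r)\approx_p\|EY^2\|_{p/2}+E\|Y\|^p.
\end{equation}

\begin{prop}\label{Lp}
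For $1\le p<\infty$, every $X$ with values in $L^p(m)$ and every $r>0$,
\[
\frac1{ET_r}\approx_pg(r)\approx_pG(r)+K_p(r)+\|M(r)\|.
\]
\end{prop}

The moment estimates in the proof are of a classical kind, going back to Rosenthal \cite{r} and Klass \cite{k}; see Dirksen \cite{d} for $L^p$-valued versions.

\begin{proof}
The space $L^p$ has finite cotype, so Theorem \ref{T2} and \eqref{doub} apply with constants depending only on $p$. Let $Y_i=r^{-1}X_iI(\|X_i\|\le r)$ and $\sigma=\sum_{i\le n}Y_i^2$. By Khintchine's inequality,
\[
D_n:=E\int\sigma^{p/2}\,dm\approx_pE\Big\|\sum_{i\le n}\eps_iY_i\Big\|^p.
\]
We claim that if one of $D_n$ and $nK_p(r)$ is at most $\alpha$, then the other is bounded in terms of $\alpha$ and $p$. For $p\ge2$ this follows from \eqref{Kp} and Rosenthal's inequality, which gives
\[
D_n\approx_p\big(n\|EY^2\|_{p/2}\big)^{p/2}+nE\|Y\|^p.
\]

Let $p<2$. Where $\sigma>w^2$ we have $|Y_i|+w\le2\sqrt\sigma$. Hence, everywhere,
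\[
\sigma^{p/2}\le w^p+2\sum_{i\le n}Y_i^2(|Y_i|+w)^{p-2},
\]
and so $D_n\le1+2nK_p(r)$. Conversely, define $w_0$ pointwise by $w_0^p=2E\sigma^{p/2}$. At each point the event $\{\sigma-Y_i^2\le w_0^2\}$ is independent of $Y_i$ and has probability at least $1/2$. On this event $\sigma\le(|Y_i|+w_0)^2$. Therefore
\[
EY_i^2(|Y_i|+w_0)^{p-2}\le2EY_i^2\sigma^{p/2-1}.
\]
Summing and integrating gives $n\Psi(w_0)\le2D_n$. Put $\beta=\max\{1,(2D_n)^{1/p}\}$. Then $\|w_0/\beta\|\le1$, so $nK_p(r)\le2\beta^{2-p}D_n$. This proves the claim.

Let $\gamma=G(r)+K_p(r)+\|M(r)\|$, which is bounded in terms of $p$. If $n=\lfloor ET_{r/4}/4\rfloor\ge1$, then Lemma \ref{trunc} at radius $r/4$ and the claim show that $n\gamma\le C$. So in all cases $\gamma ET_{r/4}$ is bounded in terms of $p$, and by \eqref{doub} so is $\gamma ET_r$.

Conversely, suppose $n\gamma\le1/4$. With probability at least $3/4$, no step up to time $n$ has norm above $r$. Also $n\|EY\|\le1$. By the claim and symmetrization, $E\|\sum_{i\le n}(Y_i-EY_i)\|\le C$. Doob's inequality now gives $P(T_{(4C+1)r}>n)\ge1/2$, and \eqref{doub} gives $ET_r\ge cn$. Since also $ET_r\ge1$, we conclude that $ET_r\ge c'/\gamma$.
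\end{proof}

If $B=\ell^p$ with $p>2$, and $X$ is symmetric with $E\|X\|^2<\infty$, then $G(r)$ and $E\|Y\|^p$ are $o(r^{-2})$ as $r\to\infty$. Proposition \ref{Lp} then reduces to the asymptotic estimate in Section 4 of \cite{g}. The last example shows what happens before that regime is reached.

\begin{ex}
$X$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$, where $(e_j)$ is the unit vector basis of $\ell^p$, and $r\ge1$.
\end{ex}

Here $G(r)=0$, $M(r)=0$ and $\Psi(w)=r^{-2}d^{-1}\sum_{j\le d}(r^{-1}+w_j)^{p-2}$. For $p\le2$ the infimum is attained at $w_j=d^{-1/p}$, by convexity. For $p\ge2$ the same choice gives the right order, by \eqref{Kp}. Hence, uniformly in $r\ge1$ and $d$,
\[
ET_r\approx_pr^2\big(r^{-1}+d^{-1/p}\big)^{2-p}.
\]
The mean exit time has order $r^p$ up to $r=d^{1/p}$ and order $r^2d^{1-2/p}$ afterwards, whereas $1/h(r)=r^2$ throughout.

\end{document}
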